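\documentclass[draftcls,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite,enumerate}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Example}{Example}
\newtheorem{Assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Emix}{\widehat{\mathcal{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\um}{\underline{m}}

\begin{document}

\title{Feedback in Decentralized Detection:\\ Short Proofs and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit Tay's theorem that feedback does not improve the error exponents of
decentralized binary hypothesis testing when the fusion center keeps every
message. The theorem cannot be proved in full, because one of its parts is false.
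In the Bayesian two-message problem with full or restricted feedback, we give an
example, with ten observation values and unconstrained ternary quantizers, in
which one feedback bit per sensor strictly improves the exponent. We then
determine the correct exponent for full feedback. All the other parts of the
theorem receive short proofs based on Jensen's inequality and a second moment
bound. These proofs yield explicit bounds for any number of sensors and need no
exponential moments. The Neyman-Pearson result for full and restricted feedback
uses a closure property of the quantizer class. This property is implicit in the
original proof, and we show that it cannot be omitted.
\end{abstract}

\section{Introduction}

In decentralized detection \cite{TenSan}, a fusion center must choose between two
hypotheses after receiving quantized observations from $n$ sensors. If the sensors
are told something about one another's messages, they can adapt their quantizers.
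One would like to know whether this changes the exponential rate at which the
error probability decays with $n$.

The main result of Tay \cite[Theorems 1--5]{Tay} is that it does not, for either
the Neyman-Pearson or the Bayesian criterion, as long as no message is forgotten.
Our aim is a simpler proof of this result. We find that its Bayesian assertion for
two-message full and restricted feedback is false. We disprove and correct that
assertion, and give short proofs of the others.

\subsection{Related Literature}

The exponents without feedback are due to Tsitsiklis \cite{Tsi}. Neyman-Pearson
problems with feedback were treated in \cite{ShaPap,KreTsiZou}. Reference
\cite{Tay}, preceded by \cite{TayTsi}, extends that work to general alphabets and
to the Bayesian criterion. For full feedback, its proofs go through uniform
estimates on log moment generating functions and their second derivatives. These
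are followed by Taylor expansions in the Neyman-Pearson case, and by the lower
bound of \cite{SGB} in the Bayesian case. The Bayesian result for two-message
sequential feedback is deduced there from the one for full feedback, so it needs a
separate proof.

Sequential feedback is an instance of adaptive discrimination between two channels,
with the quantizer as the channel input. Hayashi \cite{Hay} shows, under regularity
conditions, that adaptation does not help in that problem. He obtains the Bayesian
exponent from the whole tradeoff between the two error exponents. The case of
finitely many inputs is also treated in \cite{NitAtiVee}, and a sample complexity
analogue, up to a constant factor, is proved in \cite{KazPenJog}. In these models
each observation is used once, so they do not cover two-message full feedback.

Several of our ingredients are borrowed. Exponential tilting is classical
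\cite{SGB}, and tilts that depend on the channel input appear in
\cite{Hay,NitAtiVee}. Lemma~\ref{lem:moment}(i) goes back to \cite{Tsi}. From
\cite{Tay} we take the orthogonality argument for the sequential Neyman-Pearson
problem, and the comparison of a sensor's second quantizer with the best one given
its own first message. Our corrected exponent has the form of the multivariate
Chernoff divergence of \cite{MisNusWil}, and the last step of the Appendix is a
version of their converse for nonidentical, unnormalized measures. No result from
these papers is assumed in our proofs.

\subsection{Summary and Contributions}

Statement numbers in \cite{Tay} refer to its arXiv version.

\begin{enumerate}
\item For the {\bf Neyman-Pearson} criterion, one second moment argument handles
sequential, full, and restricted feedback (Theorem~\ref{thm:NP}). It gives
\cite[Theorems 1 and 2]{Tay} without the exponential moment condition imposed
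there. For full and restricted feedback we state a closure property that \cite{Tay}
uses tacitly. Example~\ref{ex:parity} shows that the result fails without it.

\item For the {\bf Bayesian criterion with sequential feedback}, we iterate a
single inequality about one sensor (Theorem~\ref{thm:seq}). This proves the
sequential part of \cite[Theorem 4]{Tay}. It needs no error tradeoff, no limit
theorem, and no auxiliary law on message sequences.

\item For the {\bf Bayesian criterion with full or restricted feedback}, we disprove
\cite[Theorem 3]{Tay} and the restricted part of \cite[Theorem 4]{Tay}
(Theorem~\ref{thm:counter}). Theorem~\ref{thm:exact} gives the correct full feedback
exponent for general alphabets.

\item For {\bf one-message} architectures, the sequential proofs apply unchanged and
give \cite[Theorem 5]{Tay}, again without exponential moments
(Theorem~\ref{thm:one}).
\end{enumerate}

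The daisy chain with a forgetful fusion center is the subject of a separate result
in \cite{Tay}, and we do not discuss it. Section~\ref{sec:model} sets up the model.
Sections~\ref{sec:two} and~\ref{sec:one} treat two-message and one-message
architectures, and Section~\ref{sec:concl} concludes. The Appendix contains the
converse for Theorem~\ref{thm:exact}, on which no other result depends.

\section{Problem Formulation}\label{sec:model}

Under hypothesis $H_j$, $j=0,1$, the observations $X_1,\dots,X_n$ are i.i.d.\ with
law $\P_j$ on a measurable space $\cX$. We write $X$ for a generic observation,
$\E_j$ for expectation under $H_j$, and $X_1^k=(X_1,\dots,X_k)$. We are given a class
$\Gamma$ of measurable maps, called quantizers, from $\cX$ to a message set $\cT$,
which may be infinite. As in \cite{Tay}, conditional laws and likelihood ratios of
messages are taken to have jointly measurable versions. This is automatic when
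$\cT$ is a standard Borel space.

\subsection{Two-Message Feedback Architectures}

Sensor $k$ first sends $Y_k=\gamma_k(X_k)$. It then receives a feedback message $W_k$
and sends $Z_k=\delta_k^{W_k}(X_k)$. Here $\gamma_k\in\Gamma$, and
$\delta_k^w\in\Gamma$ for each $w$. There are three kinds of feedback.
\begin{itemize}
\item[(a)] {\bf Sequential} ($sf$): $W_k=Y_1^{k-1}$.
\item[(b)] {\bf Full} ($f$): $W_k=(Y_i)_{i\ne k}$.
\item[(c)] {\bf Restricted} ($rf$): $W_k$ is a function of $(Y_i)_{i\ne k}$, with an
alphabet that does not grow with~$n$.
\end{itemize}
The decision $Y_f\in\{0,1\}$ is a function of $(Y_1^n,Z_1^n)$. A strategy is a choice
of all these maps. Full feedback can imitate the other two kinds, and each kind can
imitate the parallel configuration ($2p$), which has no feedback.

\subsection{One-Message Feedback Architectures}

Here sensor $k$ sends only $\xi_k(X_k)$, where $\xi_k\in\Gamma$.
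\begin{itemize}
\item[(a)] {\bf Sequential feedback.} The choice of $\xi_k$ may depend on the messages
of sensors $1,\dots,k-1$, and sensor $n$ acts as the fusion center.
\item[(b)] {\bf Full feedback daisy chain.} The sensors in an initial group use fixed
quantizers. The other quantizers may depend on the messages of that group, and the
fusion center sees all $n$ messages.
\end{itemize}
The corresponding parallel configuration is denoted by $1p$.

\subsection{Assumptions and Preliminaries}

Fix $\alpha\in(0,1)$. In the Neyman-Pearson problem, $\beta_n^*$ is the infimum of
$\P_1(Y_f=0)$ over strategies with $\P_0(Y_f=1)<\alpha$. In the Bayesian problem,
$P_e^*(n)$ is the infimum of $\pi_0\P_0(Y_f=1)+\pi_1\P_1(Y_f=0)$, for given priors
$\pi_0,\pi_1>0$. The optimal exponents are
\[
g^*=\limsup_{n\to\infty}\frac1n\log\beta_n^*,\qquad
\cE^*=\limsup_{n\to\infty}\frac1n\log P_e^*(n),
\]
with a subscript for the architecture. Smaller exponents are better. We exclude the
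trivial case $\P_0=\P_1$, and make the following two assumptions of \cite{Tay}
throughout.

\begin{Assumption}\label{as:ac}
The laws $\P_0$ and $\P_1$ have the same null sets.
\end{Assumption}

\begin{Assumption}\label{as:moment}
The variable $\Lambda=\log\frac{\mathrm d\P_1}{\mathrm d\P_0}(X)$ satisfies
$\E_j[\Lambda^2]<\infty$ for $j=0,1$. Only $j=0$ is needed for the Neyman-Pearson
results.
\end{Assumption}

The third assumption is in force only where we say so. It allows a sensor to use its
own first message when choosing its second quantizer.

\begin{Assumption}[Splicing]\label{as:splice}
If $\gamma,\delta,\delta'\in\Gamma$ and $B\subset\cT$ is measurable, then the map equal
to $\delta$ on $\{\gamma\in B\}$ and to $\delta'$ elsewhere belongs to $\Gamma$.
\end{Assumption}

This holds, for instance, when $\Gamma$ contains all measurable maps. It is not listed
in \cite{Tay}, but the proofs of Lemmas 3(iii) and 4(iii) there rely on such closure:
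they treat $x\mapsto\delta^{\gamma(x)}(x)$ as a member of $\Gamma$.

For a measurable map $\xi$ on $\cX$, let $L_\xi$ be the log-likelihood ratio of
$\xi(X)$, so that
\begin{equation}\label{eq:lr}
e^{L_\xi}=\E_0[e^{\Lambda}\mid\xi(X)],\qquad e^{-L_\xi}=\E_1[e^{-\Lambda}\mid\xi(X)].
\end{equation}
For a pair $\xi=(\gamma,\delta)$ we also write $L_{\gamma,\delta}$. For $i=1,2$, put
\begin{equation}\label{eq:parallel}
g_{ip}^*=\inf_{\xi\in\Gamma^i}\E_0[L_\xi],\qquad
\cE_{ip}^*=\inf_{\xi\in\Gamma^i}\min_{s\in[0,1]}\log\E_0[e^{sL_\xi}].
\end{equation}
These are the exponents of the parallel configurations \cite{Tsi}, a fact that our
proofs recover.

The \emph{$s$-tilt} of a law by a variable $L$ is the law with density proportional to
$e^{sL}$. The mean of $L$ under it is the derivative of $\log\E[e^{sL}]$ in $s$. With
$t^{\pm}=\max(\pm t,0)$, set
\[
a=\E_0[(\Lambda^-)^2]+1,\qquad v=\E_0[(\Lambda^-)^2]+\E_1[(\Lambda^+)^2].
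\]

\begin{Lemma}\label{lem:moment}
Let $L=L_\xi$, for any measurable map $\xi$.
\begin{enumerate}[(i)]
\item We have $\E_0[L^2]\le a$.
\item If $Q$ is the $s$-tilt of $\P_0$ by $L$, with $s\in[0,1]$, then $\E_Q[L^2]\le v$.
\end{enumerate}
\end{Lemma}
\begin{IEEEproof}
The function $u\mapsto((\log u)^-)^2$ is convex. By \eqref{eq:lr} and Jensen's
inequality,
\[
\E_0[(L^-)^2]\le\E_0[(\Lambda^-)^2],\qquad \E_1[(L^+)^2]\le\E_1[(\Lambda^+)^2].
\]
Claim (i) follows because $(L^+)^2\le e^L$ and $\E_0[e^L]=1$. Raising $s$ multiplies the
tilted density by an increasing function of $L$, and so makes $L$ stochastically
larger. At $s=0$ and $s=1$, $L$ has its laws under $H_0$ and $H_1$. Hence
$\E_Q[(L^-)^2]\le\E_0[(L^-)^2]$ and $\E_Q[(L^+)^2]\le\E_1[(L^+)^2]$, which gives (ii).
\end{IEEEproof}

The next lemma is the standard construction of an essential infimum. For finite $\cT$,
it amounts to optimizing $\delta$ separately for each value of the first message.

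\begin{Lemma}\label{lem:inf}
Suppose that Assumption~\ref{as:splice} holds. Fix $\gamma\in\Gamma$, and let $f(t)=t$,
or $f(t)=e^{st}$ with $s\in[0,1]$. Put
$m_\delta=\E_0[f(L_{\gamma,\delta})\mid\gamma(X)]$. Then some sequence $m_{\delta_r}$
decreases almost surely to a limit $\um$ such that $\um\le m_\delta$ almost surely, for
each $\delta\in\Gamma$.
\end{Lemma}
\begin{IEEEproof}
Splicing $\delta$ and $\delta'$ on $\{m_\delta\le m_{\delta'}\}$ shows that the family
$\{m_\delta\}$ is closed under pairwise minima. It therefore contains a decreasing
sequence whose means tend to $c=\inf_\delta\E_0[m_\delta]$, which is finite by
Lemma~\ref{lem:moment}(i) or by positivity. Let $\um$ be its limit. Monotone convergence
gives $\E_0[\min(m_\delta,\um)]\ge c=\E_0[\um]$, so $\um\le m_\delta$ almost surely.
\end{IEEEproof}

\section{Two-Message Architectures}\label{sec:two}

Fix a strategy. Let $\xi_k=(\gamma_k,\delta_k^{W_k})$ be the pair used by sensor $k$, and
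let $L_k$ be $L_{\xi_k}$ evaluated at $X_k$. Given $Y_1^n$, the pairs $\xi_k$ are known,
the observations are independent, and the law of $X_k$ depends only on $Y_k$. The
log-likelihood ratio of all the messages is therefore
\[
\cL=\sum_{k=1}^n L_k .
\]
Since $W_k$ is independent of $X_k$, the bounds of Section~\ref{sec:model} apply to
$\xi_k$ after conditioning on $W_k$. In particular, $\E_0[L_k^2]\le a$.

\subsection{Neyman-Pearson Formulation}

We show that $\cL$ can fall below $ng_{2p}^*$ only by an amount of order $\sqrt n$ in mean
square. For full feedback, this is done by separating the fluctuations of the two rounds.

\begin{Theorem}\label{thm:NP}
With sequential feedback,
\begin{equation}\label{eq:NP}
\beta_n^*\ge(1-\alpha)\exp\Big(ng_{2p}^*-2\sqrt{na/(1-\alpha)}\Big)
\end{equation}
for every $n$, and $g_{sf}^*=g_{2p}^*$. Under Assumption~\ref{as:splice}, \eqref{eq:NP}
also holds with full or restricted feedback, and $g_f^*=g_{rf}^*=g_{2p}^*$. In each case,
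identical sensors that ignore the feedback achieve the optimal exponent.
\end{Theorem}
\begin{IEEEproof}
We first find a random variable $R$ such that
\begin{equation}\label{eq:R}
\cL\ge ng_{2p}^*+R,\qquad \E_0[R^2]\le4na .
\end{equation}
With sequential feedback, $\xi_k$ is determined by $X_1^{k-1}$, so
$\mu_k=\E_0[L_k\mid X_1^{k-1}]\ge g_{2p}^*$. Take $R=\sum_k(L_k-\mu_k)$. Its terms are
orthogonal, with second moments at most $a$.

With full feedback, let $\mu_k=\E_0[L_k\mid Y_1^n]$. Lemma~\ref{lem:inf}, for $\gamma_k$
and $f(t)=t$, gives a function $\um_k$ of $Y_k$ alone with $\mu_k\ge\um_k$. Every
$m_\delta$ has mean at least $g_{2p}^*$ and second moment at most $a$. The same is true of
$\um_k$, by monotone convergence and Fatou's lemma. Take
\[
R=\sum_k(L_k-\mu_k)+\sum_k(\um_k-\E_0[\um_k]).
\]
The terms of the first sum are independent and centered given $Y_1^n$. Those of the second
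are independent and centered. Each sum thus has second moment at most $na$, and
\eqref{eq:R} holds.

Now let $A=\{Y_f=0\}$ and $p=\P_0(A)>1-\alpha$. By the Jensen and Cauchy-Schwarz
inequalities,
\[
\P_1(A)=p\,\E_0[e^{\cL}\mid A]\ge p\exp\big(ng_{2p}^*+\E_0[R\mid A]\big)
\ge p\exp\big(ng_{2p}^*-2\sqrt{na/p}\big).
\]
This proves \eqref{eq:NP}.

For achievability, let every sensor use one fixed pair $\xi$, and accept $H_0$ when
$\cL\le n(\E_0[L_\xi]+\epsilon)$. The Type I error tends to zero by the law of large
numbers, and the Type II error is at most $e^{n(\E_0[L_\xi]+\epsilon)}$. Optimize over
$\xi$ and let $\epsilon\downarrow0$.
\end{IEEEproof}

The next example shows that Assumption~\ref{as:splice} cannot be dropped, either here or in
\cite[Theorem 2]{Tay}. It uses the parity trick familiar from hat-guessing puzzles.

\begin{Example}\label{ex:parity}
Let $X=(U,B)$ have independent components under both hypotheses. The variable $U$ is uniform
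on $\{0,1,2\}$, and $B$ is a bit with $\P_j(B=j)=2/3$. Put $d=-\E_0[\Lambda]>0$. Let $\Gamma$
consist of $\gamma(X)=U$ and $\delta_u(X)=B\one_{\{U=u\}}$, $u=0,1,2$. Any pair from $\Gamma$
omits some $\delta_u$, and is then a function of $(U,B\one_{\{U\ne u\}})$. Jensen's inequality
gives $g_{2p}^*\ge-2d/3$.

Now let sensor $k$ send $U_k$, receive $W_k=(-\sum_{i\ne k}U_i)\bmod3$, and use $\delta_{W_k}$.
With probability $1/3$, the sum $\sum_iU_i$ is divisible by $3$, and then $Z_k=B_k$ for all $k$.
On this event, apply the test at the end of the preceding proof to the unquantized data.
Otherwise, decide $H_1$. The Type I error tends to $2/3$. For $\alpha>2/3$ we obtain
$g_f^*\le g_{rf}^*\le-d<g_{2p}^*$.
\end{Example}

\subsection{Bayesian Formulation --- Sequential Feedback}

For given quantizers and feedback, the smallest possible sum of the two error probabilities is
\[
\rho_n=\E_0[\min(1,e^{\cL})].
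\]
The error probability of the best fusion rule lies between $\min(\pi_0,\pi_1)\rho_n$ and
$\rho_n$, so it suffices to study $\rho_n$. We bound $\min(1,e^t)$ from below by a Gaussian
function of $t$, whose expectation can be controlled one sensor at a time.

\begin{Theorem}\label{thm:seq}
Every strategy with sequential feedback satisfies
\begin{equation}\label{eq:seq}
\rho_n\ge\exp\big(n\cE_{2p}^*-\sqrt{nv}\big).
\end{equation}
Moreover, $\cE_{sf}^*=\cE_{2p}^*$, and identical sensors that ignore the feedback achieve this
exponent.
\end{Theorem}
\begin{IEEEproof}
Fix $\xi\in\Gamma^2$ and let $L=L_\xi$. The convex function $\varphi(s)=\log\E_0[e^{sL}]$ vanishes
at $0$ and $1$, so it has a minimizer $s\in(0,1)$. The corresponding tilt $Q$ has $\E_Q[L]=0$, and
$\E_Q[L^2]\le v$ by Lemma~\ref{lem:moment}. For any real $t$ and $\epsilon>0$, Jensen's inequality
gives
\begin{equation}\label{eq:step}
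\E_0\big[e^{-\epsilon(t+L)^2}\big]
=e^{\varphi(s)}\,\E_Q\big[e^{-sL-\epsilon(t+L)^2}\big]
\ge e^{\cE_{2p}^*-\epsilon v}\,e^{-\epsilon t^2}.
\end{equation}
Given $X_1^{k-1}$, both $\xi_k$ and $t=L_1+\dots+L_{k-1}$ are fixed. Applying \eqref{eq:step} for
$k=n,\dots,1$ yields $\E_0[e^{-\epsilon\cL^2}]\ge e^{n\cE_{2p}^*-n\epsilon v}$. Since
\[
\min(1,e^t)\ge e^{-|t|}\ge e^{-\epsilon t^2-1/(4\epsilon)},
\]
the choice $\epsilon=1/(2\sqrt{nv})$ proves \eqref{eq:seq}.

If every sensor uses one fixed pair $\xi$, then $\min(1,e^t)\le e^{st}$ gives
$\rho_n\le(\E_0[e^{sL_\xi}])^n$ for all $s\in[0,1]$. Optimizing over $\xi$ and $s$ proves
achievability.
\end{IEEEproof}

\subsection{Bayesian Formulation --- Full Feedback}

With full feedback, all the first messages are available before any second quantizer is chosen.
The second quantizer and the parameter $s$ in the bound $\min(1,e^t)\le e^{st}$ can then both be
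fitted to those messages. To quantify the gain, define
\[
\psi_{\gamma,\delta}(s,y)=\log\E_0[e^{sL_{\gamma,\delta}}\mid\gamma(X)=y],
\]
and
\begin{equation}\label{eq:mix}
\Emix=\inf\,\log\E_0\Big[\exp\sum_{i=1}^N\lambda_i\,\psi_{\gamma,\delta_i}\big(s_i,\gamma(X)\big)\Big].
\end{equation}
The infimum is over $N\ge1$, quantizers $\gamma,\delta_1,\dots,\delta_N\in\Gamma$, points
$s_i\in[0,1]$, and probability vectors $\lambda$. Restricting it to $N=1$ gives $\cE_{2p}^*$.

\begin{Lemma}\label{lem:switch}
Under Assumption~\ref{as:splice}, $\cE_f^*\le\Emix$. If $\cT$ is finite, then also
$\cE_{rf}^*\le\Emix$.
\end{Lemma}
\begin{IEEEproof}
Fix a choice of the parameters in \eqref{eq:mix}. All sensors use $\gamma$ in the first round. Let
$I$ be the least index that minimizes $S_i=\sum_k\psi_{\gamma,\delta_i}(s_i,Y_k)$, and let all
sensors use $\delta_I$ in the second round. For fixed $W_k$, the index $I$ is a function of
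$\gamma(X_k)$, so Assumption~\ref{as:splice} permits this strategy. If $\cT$ is finite, it is enough
to feed back that function, which has at most $N^{|\cT|}$ possible values. By conditional
independence,
\[
\E_0[\min(1,e^{\cL})\mid Y_1^n]\le\E_0[e^{s_I\cL}\mid Y_1^n]=e^{S_I}\le\exp\sum_i\lambda_iS_i .
\]
Since the $Y_k$ are i.i.d., the expectation of the right side is the $n$th power of the expectation
in \eqref{eq:mix}.
\end{IEEEproof}

We now construct a source with two optimal pairs of quantizers that are mirror images and share
their first component. Switching between them beats using either one.

\begin{Theorem}\label{thm:counter}
Let $\cX=\{\pm1,\dots,\pm5\}$ and $\cT=\{-1,0,1\}$, and let $\Gamma$ contain all maps from $\cX$ to
$\cT$. For $x=1,\dots,5$, let
\[
\P_1(x)=\P_0(-x)=0.999\,\frac{x}{15},\qquad \P_0(x)=\P_1(-x)=\frac{0.001}{5}.
\]
Then Assumptions~\ref{as:ac}--\ref{as:splice} hold, and $\cE_f^*\le\cE_{rf}^*<\cE_{2p}^*$. One feedback
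bit per sensor suffices for a strict improvement.
\end{Theorem}
\begin{IEEEproof}
The assumptions are immediate. The likelihood ratio is $\ell(x)=333x$ for $x>0$, and
$\ell(-x)=1/\ell(x)$. The pairs $\xi\in\Gamma^2$ induce exactly the partitions of $\cX$ into at most
nine cells, and
\[
h_\xi(s):=\E_0[e^{sL_\xi}]=\sum_{\text{cells }C}\P_0(C)^{1-s}\,\P_1(C)^s .
\]
Reflecting the partition by $x\mapsto-x$ turns $h_\xi(s)$ into $h_\xi(1-s)$.

\emph{Step 1: an optimal partition merges two positive letters.}
By concavity of $u^s$, refining a partition cannot increase $h_\xi(s)$. Hence some minimizer $(\xi,s)$
of $h_\xi(s)$ has nine cells, namely eight singletons and one pair $\{b,c\}$. If $b$ and $c$ had opposite
signs, their cell would have mass at least $0.999/15$ under both hypotheses, giving $h_\xi(s)>0.066$. But
the partition by sign has the value $2\sqrt{0.999\cdot0.001}<0.064$ at $1/2$. So $b$ and $c$ have the
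same sign, and by reflection we may take $b,c>0$.

\emph{Step 2: $s<1/2$.}
Let $\phi(u)=\sqrt u\log u$, so that $h_\xi'(1/2)=\E_0[\phi(e^{L_\xi})]$. By symmetry,
$\E_0[\phi(\ell(X))]=0$. Merging $b$ and $c$ replaces the distinct values $\ell(b),\ell(c)>1$ by their
$\P_0$-weighted mean. Since $\phi''(u)=-\frac14u^{-3/2}\log u<0$ for $u>1$, we get $h_\xi'(1/2)>0$. As
$h_\xi$ is convex, $s<1/2$.

\emph{Step 3: switching.}
Let $\gamma(x)=0$ for $x\in\{\pm b,\pm c\}$, and $\gamma(x)=\operatorname{sign}(x)$ otherwise. Let
$\delta_1$ and $\delta_2$ agree and be one-to-one on each of the three-element sets $\{\gamma=1\}$ and
$\{\gamma=-1\}$. On $\{\gamma=0\}$, let $\delta_1$ have the cells $\{b,c\},\{-b\},\{-c\}$, and let
$\delta_2$ have the cells $\{-b,-c\},\{b\},\{c\}$. Thus $(\gamma,\delta_1)$ induces the optimal partition,
and $(\gamma,\delta_2)$ induces its reflection.

Let $m(y)$ be the contribution to $h_\xi(s)$ of the cells inside $\{\gamma=y\}$. Then
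\[
\P_0(\gamma=y)\,e^{\psi_{\gamma,\delta_1}(s,y)}=m(y),\qquad
\P_0(\gamma=y)\,e^{\psi_{\gamma,\delta_2}(1-s,y)}=m(-y),
\]
and $m(-1)+m(0)+m(1)=e^{\cE_{2p}^*}$. Take $s_1=s$, $s_2=1-s$ and $\lambda_1=\lambda_2=1/2$ in
\eqref{eq:mix}. This gives
\[
e^{\Emix}\le\sum_y\sqrt{m(y)m(-y)}=e^{\cE_{2p}^*}-\Big(\sqrt{m(-1)}-\sqrt{m(1)}\Big)^2 .
\]
The subtracted term is positive, because by Step 2,
\[
m(1)=\sum_{x:\gamma(x)=1}\P_0(x)\ell(x)^s<\sum_{x:\gamma(x)=1}\P_0(x)\ell(x)^{1-s}=m(-1).
\]
Lemma~\ref{lem:switch} now gives $\cE_{rf}^*<\cE_{2p}^*$.

The strategy of that lemma selects $\delta_1$ exactly when $\sum_iY_i\ge0$. The choice affects sensor $k$
only if $Y_k=0$, so it is enough to tell that sensor whether $\sum_{i\ne k}Y_i\ge0$.
\end{IEEEproof}

The argument of \cite{Tay} breaks down in its Lemma 4(ii), which asserts that the variance of $\cL$ under
the minimizing tilt $s_n$ is $O(n)$. The proof bounds $\E_0[e^{s_n\cL}]$ below by a positive constant. Such
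a bound holds for a single sensor. For $n$ sensors, this expectation can be exponentially small, even without
feedback.

The switching strategy is in fact optimal, so the following statement replaces \cite[Theorem 3]{Tay}.

\begin{Theorem}\label{thm:exact}
Under Assumption~\ref{as:splice}, $\cE_f^*=\Emix$, and there is no loss in using a common first quantizer.
If $\cT$ is finite, then also $\cE_{rf}^*=\Emix$, where the feedback alphabet may have any fixed finite size.
\end{Theorem}
\begin{IEEEproof}
Lemma~\ref{lem:switch} gives the upper bounds. The Appendix proves $\cE_f^*\ge\Emix$, and
$\cE_{rf}^*\ge\cE_f^*$ always holds.
\end{IEEEproof}

\section{One-Message Architectures}\label{sec:one}

Neither one-message architecture returns to an observation that has already been quantized. The arguments
for sequential feedback therefore apply, with $\Gamma$ arbitrary.

\begin{Theorem}\label{thm:one}
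For one-message sequential feedback and for the full feedback daisy chain, the optimal exponents are
$g_{1p}^*$ and $\cE_{1p}^*$. They are achieved when all sensors, other than one that acts as the fusion center,
use the same quantizer and ignore the feedback.
\end{Theorem}
\begin{IEEEproof}
In both architectures, $\xi_k\in\Gamma$ is determined by the earlier messages, and hence by $X_1^{k-1}$. By
the chain rule, the log-likelihood ratio of all the messages is $\cL=\sum_kL_k$. These are the only properties
of sequential feedback used in Theorems~\ref{thm:NP} and~\ref{thm:seq}. Their proofs thus apply with $\Gamma$
in place of $\Gamma^2$.

When sensor $n$ is the fusion center, we use the other $n-1$ sensors for achievability. For the converse, we may
let the decision depend on $X_n$ itself. In the step $k=n$ only, $g_{1p}^*$ and $\cE_{1p}^*$ are then replaced by
$-\sqrt a$, which is a lower bound on $\E_0[\Lambda]$ and on $\log\E_0[e^{s\Lambda}]$ for $s\in[0,1]$. This changes
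\eqref{eq:NP} and \eqref{eq:seq} by constant factors.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

If each quantizer is chosen from the messages of earlier sensors, feedback improves neither exponent. For classes
closed under splicing, the same is true of the Neyman-Pearson exponent with full feedback. These facts need only
Jensen's inequality and second moments.

The Bayesian exponent with full feedback is \eqref{eq:mix}, and it can be strictly better than the parallel exponent
even though the fusion center forgets nothing. Our example was chosen to be easy to verify. We have not determined
how large the gain can be, or what happens with more than two rounds.

\appendices
\section{The Converse for Theorem~\ref{thm:exact}}

Fix a full feedback strategy, a number $K>0$, and a grid $s_i=i/N$, $i=1,\dots,N$. Jensen's inequality and
Lemma~\ref{lem:moment}(i) give $\Emix\ge-\sqrt a$, so $e^{\Emix}>0$.

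\emph{Step 1: truncation.}
Let $G=\bigcap_kG_k$, where
\[
G_k=\big\{\E_0[(\Lambda_k^-)^2\mid Y_k]+\E_1[(\Lambda_k^+)^2\mid Y_k]\le K^2\big\},
\]
and $\Lambda_k$ is $\Lambda$ evaluated at $X_k$. By Markov's inequality, $G_k^c$ is covered by two events determined
by $X_k$. One has $\P_0$-probability at most $2v/K^2$, and the other has $\P_1$-probability at most $2v/K^2$. Mutual
absolute continuity then gives
\begin{equation}\label{eq:eta}
\P_0(G_k^c)+\P_1(G_k^c)\le\eta(K),
\end{equation}
where $\eta(K)$ does not depend on $\gamma_k$ and tends to $0$ as $K\to\infty$. Take $K$ so large that
$\eta(K)<e^{\Emix}$.

The proof of Lemma~\ref{lem:moment}(ii) remains valid with all laws conditioned on $Y_k$. Thus, on $G_k$, the variable
$L_{\gamma_k,\delta}$ has second moment at most $K^2$ under every conditional $s$-tilt with $s\in[0,1]$. In particular,
$\psi_{\gamma_k,\delta}(\cdot,Y_k)$ is $K$-Lipschitz on $[0,1]$. It vanishes at $0$, so its absolute value is at most $K$.

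\emph{Step 2: the second round.}
Condition on a value of $Y_1^n$ in $G$, and let $s\in[0,1]$ minimize
\[
\Psi(s)=\log\E_0[e^{s\cL}\mid Y_1^n]=\sum_k\psi_{\xi_k}(s,Y_k).
\]
Under the $s$-tilt $Q$ of the conditional law by $\cL$, the $L_k$ are independent. So $\cL$ has variance at most $nK^2$
and mean $\mu=\Psi'(s)$, the derivative being one-sided at an endpoint.

Write $\min(1,e^t)=e^{st-\kappa(t)}$, where $\kappa(t)=\max\{st,(s-1)t\}$ is $1$-Lipschitz. By minimality, $\mu=0$ if
$0<s<1$, $\mu\ge0$ if $s=0$, and $\mu\le0$ if $s=1$. In each case $\kappa(\mu)=0$, so $\E_Q[\kappa(\cL)]\le K\sqrt n$.
Jensen's inequality and the Lipschitz bound on $\Psi$ give
\begin{equation}\label{eq:round2}
\E_0[\min(1,e^{\cL})\mid Y_1^n]=e^{\Psi(s)}\E_Q[e^{-\kappa(\cL)}]
\ge\exp\Big(\min_i\Psi(s_i)-\frac{nK}{N}-K\sqrt n\Big).
\end{equation}

\emph{Step 3: the first round.}
Apply Lemma~\ref{lem:inf} to $\gamma_k$ and $f(t)=e^{s_it}$, and let $u_{ki}$ be the logarithm of the resulting limit. It
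is a function of $Y_k$, with $|u_{ki}|\le K$ on $G_k$, and
\begin{equation}\label{eq:env}
\Psi(s_i)\ge\sum_ku_{ki}.
\end{equation}
For a probability vector $\lambda$, put $\lambda\cdot u_k=\sum_i\lambda_iu_{ki}$ and
$F_k(\lambda)=\E_0[\one_{G_k}e^{\lambda\cdot u_k}]$. On $G_k$, the function $e^{\lambda\cdot u_k}$ is a limit of integrands
of the kind in \eqref{eq:mix}. Each of these has mean at least $e^{\Emix}$. Each is also at most $1+e^{L_{\gamma_k}}$,
because $e^{st}\le1+e^t$. By \eqref{eq:eta} and dominated convergence,
\begin{equation}\label{eq:F}
F_k(\lambda)\ge e^{\Emix}-\eta(K).
\end{equation}

Let $\lambda^k$ minimize $F_k$, and put $D_{ki}=u_{ki}-\lambda^k\cdot u_k$. Let $\widetilde Q$ be the product law of $Y_1^n$
whose density with respect to its law under $H_0$ is $\prod_k\one_{G_k}e^{\lambda^k\cdot u_k}/F_k(\lambda^k)$. The derivative
of $\log F_k$ at $\lambda^k$ toward the $i$th vertex of the simplex is $\E_{\widetilde Q}[D_{ki}]$, so this mean is nonnegative.
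Under $\widetilde Q$, the $D_{ki}$ are independent over $k$, and $|D_{ki}|\le2K$. Each of the $N$ sums $\sum_kD_{ki}$ therefore
has nonnegative mean and standard deviation at most $2K\sqrt n$. Their minimum has mean at least $-2KN\sqrt n$. By Jensen's
inequality and \eqref{eq:F},
\begin{align}
\E_0\Big[\one_G\exp\min_i\sum_ku_{ki}\Big]
&=\Big(\prod_kF_k(\lambda^k)\Big)\,\E_{\widetilde Q}\Big[\exp\min_i\sum_kD_{ki}\Big]\nonumber\\
&\ge\big(e^{\Emix}-\eta(K)\big)^n e^{-2KN\sqrt n}.\label{eq:round1}
\end{align}

Combining \eqref{eq:round2}, \eqref{eq:env} and \eqref{eq:round1}, every strategy satisfies
\[
\frac1n\log\rho_n\ge\log\big(e^{\Emix}-\eta(K)\big)-\frac KN-\frac{(2N+1)K}{\sqrt n}.
\]
Letting $n$, then $N$, and then $K$ tend to infinity proves $\cE_f^*\ge\Emix$. \hfill\IEEEQED

\end{document}
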